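# A short elementary proof that free group character varieties retract to compact ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a real reductive group with maximal compact subgroup $K$. Casimiro, Florentino, Lawton and Oliveira proved that the space of closed conjugation orbits in $G^r$ is homotopy equivalent to $K^r/K$, and that it strongly deformation retracts onto $K^r/K$ when $G$ is algebraic. We prove the retraction statement, with no algebraicity assumption, using only the Cartan decomposition, the spectral theorem and convergent subsequences. The main step is a comparison of signs in one finite sum, which replaces the invariant theory in earlier proofs.

## 1. The theorem

Let $G$ be a closed subgroup of $\mathrm{GL}_n(\mathbb R)$ with Lie algebra $\mathfrak g$. Put $K=G\cap \mathrm O(n)$, and let $\mathfrak p$ be the space of symmetric matrices in $\mathfrak g$. Our only assumption is the Cartan decomposition

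$$G=K\exp(\mathfrak p).\tag{C}$$

The groups considered in [CFLO] satisfy $\mathbf G(\mathbb R)_0\subseteq G\subseteq \mathbf G(\mathbb R)$, where $\mathbf G$ is a reductive algebraic group defined over $\mathbb R$. It is classical that every such group has a closed matrix embedding satisfying (C), in which $K$ is any prescribed maximal compact subgroup; see [M] and [RS, 2.2]. This is also the starting point of [CFLO, §§3.2, 4.1], and it is the only result we quote. Disconnected groups and complex reductive groups are included.

The group $G$ acts on $\mathrm{Hom}(F_r,G)=G^r$ by simultaneous conjugation. Let $\mathcal C\subseteq G^r$ be the union of the closed orbits, and give

$$\mathfrak X_r(G)=\mathcal C/G,\qquad \mathfrak X_r(K)=K^r/K$$

the quotient topologies.

**Theorem.** *If $G$ satisfies (C), then for every $r\ge1$ the natural map $\mathfrak X_r(K)\to\mathfrak X_r(G)$ is a closed embedding, and its image is a strong deformation retract of $\mathfrak X_r(G)$.*

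This contains both main results of [CFLO]: the homotopy equivalence for all real reductive groups, and the strong deformation retraction for algebraic ones.

### Previous proofs

The theorem is due to Bratholdt and Cooper [BC] for $\mathrm{SL}_2$, to Florentino and Lawton [FL1] for complex reductive groups, and to [CFLO] for real ones. The proof in [CFLO] has four substantial inputs:

1. The quotient theorem of Kempf–Ness and Richardson–Slodowy [KN, RS]. It says that each orbit closure contains a unique closed orbit, and that the resulting quotient is homeomorphic to the set of minimal vectors modulo $K$.
2. The Neeman–Schwarz deformation retraction onto the set of minimal vectors, in its real form [RS].
3. Semialgebraicity of the quotients, and triangulation of semialgebraic pairs.
4. Whitehead's theorem.

The later paper [FL2] follows the same scheme. The shortest earlier route I know is that of [FL1, §5], which composes the polar homotopy with a Kempf–Ness section and the quotient map. That route needs only input 1, which therefore carries all the difficulty.

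Böhm and Lafuente [BL] gave an elementary treatment of the real Kempf–Ness theorem. They prove a Hilbert–Mumford criterion for tori and describe closed torus orbits by weight polytopes. They then construct continuous invariant functions that separate closed orbits, go on to separate closed invariant sets, and pass to $G$ using $G=KAK$. Parreau [P] gave another approach to the quotient, through the geometry of nonpositively curved spaces.

### What is new

Our proof assumes none of inputs 1–4. The new step is the proof of Lemma 2, a sign comparison of a few lines. It gives both the uniqueness and the continuity in the quotient theorem (Corollary 3). It needs no invariant functions, Hilbert–Mumford criterion, weight polytopes or gradient flow. Lemma 4 then proves directly that orbits of minimal vectors are closed.

Minimal vectors come from [KN], the reduction by $G=KAK$ is as in [BL], and the final composition is that of [FL1, §5]. Sections 2 and 3 contain the entire proof. Section 4 is an optional supplement that gives an explicit formula for a retraction.

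## 2. Setup

Replace $G$ by its image under $g\mapsto \mathrm{diag}(g,(g^T)^{-1})$, and rename $2n$ as $n$. This preserves (C). Now $G$ lies in $\mathrm{SL}_n(\mathbb R)$, so it is closed in the space $M_n(\mathbb R)$ of all matrices. Each $X\in\mathfrak p$ has the block form $\mathrm{diag}(X_0,-X_0)$, so its spectrum is symmetric about $0$. Writing $\|\cdot\|$ for the operator norm, we get

$$\|ke^X\|=e^{\|X\|}\qquad(k\in K,\ X\in\mathfrak p).\tag{1}$$

The factors of $g=ke^X$ are unique and depend continuously on $g$, because $X=\frac12\log(g^Tg)$.

Fix a subspace $\mathfrak a\subseteq\mathfrak p$ that is maximal among subspaces of commuting matrices. For completeness we include the textbook proof of the following fact (compare [Kn, Ch. VI]).

**Lemma 1.** $G=K\exp(\mathfrak a)K$.

*Proof.* Diagonalize $\mathfrak a$ simultaneously, so that the diagonal entries are linear forms on $\mathfrak a$. Choose $H\in\mathfrak a$ at which distinct forms take distinct values. Then any matrix that commutes with $H$ commutes with $\mathfrak a$.

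Given $X\in\mathfrak p$, let $Y$ be a $K$-conjugate of $X$ that maximizes $\mathrm{tr}(YH)$. The matrix $Z=[Y,H]\in\mathfrak g$ is skew, so $e^{tZ}\in K$. Differentiating $\mathrm{tr}(e^{tZ}Ye^{-tZ}H)$ at $t=0$ gives $0=\mathrm{tr}([Z,Y]H)=\mathrm{tr}(Z^2)$. Hence $Z=0$, and $Y\in\mathfrak a$ by maximality of $\mathfrak a$. Now apply (C). ∎

The set $G^r$ is closed in the Euclidean space $V=M_n(\mathbb R)^r$, which has inner product $\langle (A_i),(B_i)\rangle=\sum_i\mathrm{tr}(A_i^TB_i)$ and norm $|\cdot|$. For $g\in G$ and $X\in\mathfrak p$ write

$$g\cdot(A_i)=(gA_ig^{-1}),\qquad D_X(A_i)=(XA_i-A_iX).$$

The group $K$ acts by isometries. The operator $D_X$ is self-adjoint, has norm at most $2\|X\|$, and satisfies $e^X\cdot x=e^{D_X}x$. Define

$$M=\{y\in G^r:\ \langle D_Xy,y\rangle=0\ \text{ for all }X\in\mathfrak p\}.$$

This set is closed and $K$-invariant. We use two simple facts about it.

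**(a)** *$K^r\subseteq M$.* Indeed, $\mathrm{tr}\big(k^T(Xk-kX)\big)=0$ for $k\in K$.

**(b)** *For $x\in G^r$, the set $\overline{G\cdot x}$ has a point of least norm, and every such point $y$ lies in $M$.* The point exists because the set is closed in $V$. The set is also $G$-invariant, so $t\mapsto|e^{tX}\cdot y|^2$ has a minimum at $t=0$. Its derivative there is $2\langle D_Xy,y\rangle$.

## 3. The proof

**Lemma 2.** *Let $x_m\in G^r$ and $g_m\in G$. If $x_m\to y\in M$ and $g_m\cdot x_m\to z\in M$, then $K\cdot y=K\cdot z$.*

*Proof.* Write $g_m=k_me^{H_m}k'_m$ with $H_m\in\mathfrak a$, and pass to a subsequence along which $k_m\to k$ and $k_m'\to k'$ in $K$. Replacing $x_m,\ y,\ z$ by $k'_m\cdot x_m,\ k'\cdot y,\ k^{-1}\cdot z$, we may assume that $g_m=e^{H_m}$. We show that then $y=z$.

The commuting self-adjoint operators $D_H$, for $H\in\mathfrak a$, have a common orthonormal eigenbasis, with eigenvalues $\lambda_j(H)$. In these coordinates,

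$$x_{m,j}\to y_j,\qquad e^{\lambda_j(H_m)}x_{m,j}\to z_j .$$

So if $z_j^2>y_j^2$, then $\lambda_j(H_m)>0$ for all large $m$. Likewise, if $z_j^2<y_j^2$, then $\lambda_j(H_m)<0$ for all large $m$. On the other hand, since $y,z\in M$,

$$\sum_j\lambda_j(H_m)\,(z_j^2-y_j^2)=\langle D_{H_m}z,z\rangle-\langle D_{H_m}y,y\rangle=0 .$$

For large $m$, each term with $z_j^2\ne y_j^2$ is strictly positive, and the other terms vanish. Hence $z_j^2=y_j^2$ for all $j$. Finally, $y_jz_j=\lim_m e^{\lambda_j(H_m)}x_{m,j}^2\ge0$, so $y_j=z_j$. ∎

**Corollary 3.** *For every $x\in G^r$, the set $\pi(x)=M\cap\overline{G\cdot x}$ is a single $K$-orbit. The resulting $G$-invariant map $\pi:G^r\to M/K$ is continuous.*

*Proof.* Let $R$ be the closure of $\{(x,g\cdot x):x\in G^r,\ g\in G\}$ in $G^r\times G^r$. It is invariant under $G\times G$.

Fix $x$, and use (b) to choose $y\in M\cap\overline{G\cdot x}$. If $(x,z)\in R$, then $(y,z)\in R$, because $R$ is closed and invariant. So Lemma 2 gives

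$$z\in M\ \text{ and }\ (x,z)\in R\quad\Longrightarrow\quad K\cdot z=K\cdot y.\tag{2}$$

This applies to every $z\in M\cap\overline{G\cdot x}$, so $\pi(x)=K\cdot y$.

Now let $x_m\to x$, and let $z_m$ be a point of least norm in $\overline{G\cdot x_m}$. Then $z_m\in M$, $(x_m,z_m)\in R$ and $|z_m|\le|x_m|$. Thus $(z_m)$ is bounded, and by (2) all its limit points lie in $K\cdot y$. Therefore $\pi(x_m)=K\cdot z_m\to\pi(x)$ in $M/K$. ∎

**Lemma 4.** *If $y\in M$, then $G\cdot y$ is closed.*

*Proof.* Suppose $g_m\cdot y\to z$. We may take $g_m$ to have least operator norm in the closed set $\{g\in G: g\cdot y=g_m\cdot y\}$. It suffices to show that $(g_m)$ is bounded, since then a subsequence converges to some $g\in G$, and $z=g\cdot y$.

Suppose it is unbounded. After passing to a subsequence, we can write $g_m=k_me^{t_mX_m}$ with $k_m\in K$, $X_m\in\mathfrak p$, $\|X_m\|=1$, $t_m\to+\infty$ and $X_m\to X\in\mathfrak p$.

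For fixed $m$, let $b_j\in[-2,2]$ be the eigenvalues of $D_{X_m}$, and let $y_j$ be the coordinates of $y$ in a corresponding orthonormal eigenbasis. Then $\sum_j b_jy_j^2=0$, because $y\in M$. Since $e^{2s}\ge s+|s|$ for all real $s$,

$$|g_m\cdot y|^2=\sum_je^{2t_mb_j}y_j^2\ \ge\ t_m\sum_j|b_j|\,y_j^2\ \ge\ \frac{t_m}{2}\,|D_{X_m}y|^2 .$$

The left side is bounded, so $D_Xy=0$. Hence $g_me^{-X}\cdot y=g_m\cdot y$. But by (1), for large $m$,

$$\|g_me^{-X}\|\le\|e^{(t_m-1)X_m}\|\,\|e^{X_m}e^{-X}\|=e^{t_m-1}(1+o(1))<e^{t_m}=\|g_m\|.$$

This contradicts the choice of $g_m$. ∎

**Proof of the Theorem.** By Lemma 4 we have $M\subseteq\mathcal C$, and this inclusion induces a continuous map $M/K\to\mathfrak X_r(G)$. By Corollary 3, $\pi$ induces a continuous map $\mathfrak X_r(G)\to M/K$, which sends a closed orbit to its intersection with $M$. The two maps are mutually inverse, so

$$\mathfrak X_r(G)\cong M/K .$$

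By (a), $K^r$ is a closed $K$-invariant subset of $M$. The natural map from $\mathfrak X_r(K)$ thus becomes the inclusion of the closed subspace $K^r/K\subseteq M/K$.

For $t\in[0,1]$ define $f_t:G^r\to G^r$ and $h_t:M/K\to M/K$ by

$$f_t(k_1e^{X_1},\dots,k_re^{X_r})=(k_1e^{(1-t)X_1},\dots,k_re^{(1-t)X_r}),\qquad h_t(K\cdot y)=\pi(f_t(y)).$$

The map $h_t$ is well defined because $f_t$ is $K$-equivariant. It is jointly continuous because $(t,y)\mapsto\pi(f_t(y))$ is continuous and $[0,1]\times M\to[0,1]\times (M/K)$ is an open surjection.

Now $f_0$ is the identity, $f_1$ takes values in $K^r$, and every $f_t$ fixes $K^r$ pointwise. Also $\pi(y)=K\cdot y$ for $y\in M$. Hence $h_0$ is the identity, $h_1$ takes values in $K^r/K$, and every $h_t$ fixes $K^r/K$ pointwise. ∎

**Remark.** One can also topologize the set of closed orbits as a quotient of all of $G^r$, by sending $x$ to the unique closed orbit in $\overline{G\cdot x}$. This gives the same topology. Under the identification above the map in question is $\pi$. It is continuous and restricts to the quotient map $M\to M/K$, so it is itself a quotient map.

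## 4. Supplement: an explicit retraction

This section is not needed for the Theorem. It shows that, after a change of coordinates on $\mathfrak p$, the polar homotopy preserves $M$, so that $\pi$ drops out of the formula.

For complex $G$ there is a known analogue of equation (3) below. The zero set of the fibrewise linear moment map on $T^*K^r\cong G^r$ is a Kempf–Ness set; see for example [FRS].

Use the trace inner product on matrices. Let $\mathrm{pr}$ be the orthogonal projection onto $\mathfrak p$, and put $\Phi(X)=\mathrm{pr}(\sinh 2X)$ for $X\in\mathfrak p$. This map is $K$-equivariant and fixes $0$.

**Proposition 5.** *The map $\Phi$ is a homeomorphism of $\mathfrak p$. A tuple $(k_ie^{X_i})_i$ lies in $M$ if and only if*

$$\sum_{i=1}^r\big(k_i\,\Phi(X_i)\,k_i^{-1}-\Phi(X_i)\big)=0.\tag{3}$$

*Consequently, the maps*

$$(k_ie^{X_i})_i\longmapsto\Big(k_i\exp\Phi^{-1}\big((1-t)\Phi(X_i)\big)\Big)_i,\qquad t\in[0,1],$$

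*form a $K$-equivariant strong deformation retraction of $M$ onto $K^r$.*

*Proof.* Let $X,Y\in\mathfrak p$ have orthonormal eigenbases $(u_i)$ and $(v_j)$, with eigenvalues $a_i$ and $b_j$. For any function $\varphi$ we have $u_i^T(\varphi(X)-\varphi(Y))v_j=(\varphi(a_i)-\varphi(b_j))\,u_i^Tv_j$. Therefore

$$\langle\Phi(X)-\Phi(Y),X-Y\rangle=\sum_{i,j}(\sinh2a_i-\sinh2b_j)(a_i-b_j)(u_i^Tv_j)^2\ \ge\ 2|X-Y|^2 .$$

So $\Phi$ is injective and its inverse is Lipschitz. For $P\in\mathfrak p$, the function $\frac12\mathrm{tr}\cosh 2X-\langle P,X\rangle$ on $\mathfrak p$ is at least $|X|^2-|P||X|$, so it attains a minimum. Its gradient $\Phi(X)-P$ vanishes there. Hence $\Phi$ is surjective, and is a homeomorphism.

For $g=ke^X$ and $W\in\mathfrak p$,

$$\langle Wg-gW,g\rangle=\langle W,\ gg^T-g^Tg\rangle=\langle W,\ ke^{2X}k^{-1}-e^{2X}\rangle .$$

In the block form of Section 2, the matrix $\cosh 2X$ has two equal diagonal blocks, so it is orthogonal to $\mathfrak p$. Thus $\mathrm{pr}(e^{2X})=\Phi(X)$, and summing over the $r$ entries gives (3).

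For fixed $k_i$, equation (3) is linear in the $\Phi(X_i)$. It is therefore preserved when they are all multiplied by $1-t$, which proves the last assertion. ∎
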